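# Heat flow between time scales and the selection of effective temperatures in mean-field glasses

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the thermalization of slow degrees of freedom from the mode-coupling equations of coupled spherical spin glasses, where it has so far been introduced as an ansatz. For stirred systems these equations contain an exact law of heat conduction between frequencies. Assuming that the fluctuation spectra do not increase with frequency, we prove that all effective temperatures exceed that of the bath, and that for weak stirring each time scale has one temperature, common to all interacting modes. For a single system with mixed interactions we further prove that slower scales are at least as hot as faster ones. Its susceptibility-correlation plot converges to the unique solution of an obstacle problem, which fixes the number of temperatures and their values. For aging systems we prove an H-theorem that needs no monotonicity assumption: a scale with square-integrable response has only one temperature.

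## I. Introduction

Two bodies in contact reach the same temperature because heat keeps flowing until they do. A theory of temperature is incomplete without this argument.

Cugliandolo, Kurchan and Peliti [1] showed that, in a system that ages or is weakly stirred, the ratio of fluctuation to response defines the temperature read by a thermometer tuned to a given time scale. They proposed that it is constant within a scale and shared by the degrees of freedom that interact on that scale. They checked that an ansatz with these properties closes the mode-coupling equations, but could not exclude other solutions. They also left open whether an effective temperature must exceed that of the bath.

These properties are still inputs of the theory. The most recent classification of the slow states of mixed spherical models [2] assumes separation of time scales and equilibration within each scale. It also needs an extra rule to choose among the resulting solutions.

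Here we identify the heat flow that enforces these properties. We consider the two situations treated in Ref. [1]:

1. *Stationary stirred systems.* We assume that the fluctuation spectra are nonincreasing functions of frequency. We assume nothing about the number of time scales, their separation, scaling forms, marginal stability, or the relation between response and correlation.
2. *Aging systems.* We start from the asymptotic equations of one correlation scale. We assume that the response on that scale is square integrable, and allow non-monotonic spectra.

In Section II we give the equations. In Section III we derive the conduction law and the bound on effective temperatures. Section IV treats thermalization within a scale, and Section V determines the limit curve $\chi(C)$. Section VI compares the results with earlier work, and Section VII discusses their limits. The longer proofs are in the Appendices.

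## II. The stationary mode-coupling equations

We consider $n$ linearly coupled spherical spin glasses in a bath at temperature $T>0$. System $a$ is specified by a polynomial $f_a(q)$ of degree at least three, with nonnegative coefficients and $f_a(0)=f_a'(0)=0$. The parameter $D\in(0,1)$ measures the non-gradient part of the random forces. The test model of Refs. [1,3] has $f=q^p/2$.

Write $\hat g(\omega)=\int g(t)e^{i\omega t}dt$. At stationarity the response and correlation matrices obey

$$
\hat R^{-1}=\mu-i\omega-\hat\Sigma,\qquad \hat C=\hat R\,N\hat R^\dagger . \tag{1}
$$

The matrices $\Sigma$ and $N$ are diagonal, with

$$
\Sigma_a(t)=(1-D)f_a''(C_{aa}(t))\,R_{aa}(t),\qquad N_a=2T+M_a, \tag{2}
$$

where $M_a(\omega)$ is the transform of $f_a'(C_{aa}(t))$. The couplings $\mu_{ab}=\mu_{ba}\le0$, $a\ne b$, are fixed, and the $\mu_{aa}$ enforce $C_{aa}(0)=1$. By a solution we mean one with $C_{ab}(t)$ and $R_{ab}(t)$ nonnegative and integrable, and $R$ causal.

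Let $S_a=\hat C_{aa}$. The effective temperature $T_a(\omega)$ of Ref. [1] is given by

$$
X_a(\omega)\equiv\frac{T}{T_a(\omega)}=\frac{2T\,{\rm Im}\,\hat R_{aa}(\omega)}{\omega S_a(\omega)} . \tag{3}
$$

The same formula defines $X_O$ and $T_O$ for any real linear combination $O$ of the $n$ modes.

Our results for stirred systems concern solutions with the following property.

**(M)** *Each $S_a(\omega)$ is nonincreasing for $\omega>0$.*

This says that the overdamped system has no resonance. It holds for the equilibrium mode-coupling equation, whose solutions are superpositions of decaying exponentials [4]. We have not proved it in the stirred glass phase.

As $D\to0$ we also need the modes to interact.

**(I)** *All $|\hat R_{ab}(\omega)|$ are bounded below for $|\omega|\le1$, uniformly in $D$.*

Appendix A shows that (I) follows from (M) for $n=1$, and for $n=2$ with any $\mu_{12}\neq0$. These cases include the single and the coupled $p$-spin models of Ref. [1].

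## III. Heat flow between frequencies

Since $\hat R$ is symmetric, Eq. (1) gives ${\rm Im}\,\hat R=\hat R\,(\omega+{\rm Im}\,\hat\Sigma)\hat R^\dagger$. Define

$$
Y_a=\frac{2T(\omega+{\rm Im}\,\hat\Sigma_a)}{\omega N_a},\qquad p_{ab}=\frac{|\hat R_{ab}|^2N_b}{S_a}.
$$

The quantity $T/Y_a$ is the temperature of the effective bath acting on mode $a$. We have $\sum_bp_{ab}=1$ and

$$
\frac{2T}{\omega}\,{\rm Im}\,\hat R=\hat R\,NY\hat R^\dagger,\qquad X_a=\sum_bp_{ab}Y_b . \tag{4}
$$

Likewise, every $X_O(\omega)$ is a weighted average of the $Y_b(\omega)$.

Let $K_a$ be the transform of $f_a''(C_{aa})-f_a''(0)$. For $\omega,\nu>0$ set

$$
k_a(\omega,\nu)=\frac{\nu S_a(\nu)}{2\pi\omega}\,\big[K_a(\omega-\nu)-K_a(\omega+\nu)\big]. \tag{5}
$$

Transforming the identity $\partial_tf'(C)=f''(C)\,\partial_tC$, and then the odd part of $\Sigma_a$, we obtain

$$
M_a=f_a''(0)S_a+\int_0^\infty k_a(\omega,\nu)\,d\nu, \tag{6}
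$$

$$
N_aY_a=2T+(1-D)\Big[f_a''(0)S_aX_a+\int_0^\infty k_a(\omega,\nu)X_a(\nu)\,d\nu\Big]. \tag{7}
$$

The kernel $\kappa_a=(1-D)\,\omega^2S_a(\omega)k_a(\omega,\nu)/2\pi$ is symmetric in $\omega$ and $\nu$. Equations (4), (6) and (7) combine into

$$
\begin{aligned}
\frac{D\,\omega^2S_aM_aX_a}{2\pi T}={}&\frac{\omega^2S_a(1-X_a)}{\pi}+\int_0^\infty\kappa_a(\omega,\nu)\Big[\frac1{T_a(\nu)}-\frac1{T_a(\omega)}\Big]d\nu\\
&+\frac{\omega^2}{2\pi T}\sum_bN_a|\hat R_{ab}|^2N_b\,(Y_b-Y_a).
\end{aligned} \tag{8}
$$

This is an exact energy balance, and it does not use (M). The first term on the right is the heat given to the bath per unit frequency [5]. The other two are exchanges between frequencies and between modes, and they cancel in the total. The left side therefore integrates to the stirring power.

Now assume (M). Convolution preserves the class of even functions that do not increase on the positive axis [6]. Hence $K_a$ and $M_a$ are nonincreasing, and the conductances $\kappa_a$ are nonnegative: heat flows from hotter to colder frequencies.

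**Result 1.** *Under (M), for every $D\in(0,1)$, every $O$ and every $\omega>0$, one has $T<T_O(\omega)<\infty$.*

To prove this, we first check that $Y$ is bounded. The function $\nu S_aX_a$ is bounded, and the bracket in (5) has integral at most $2\omega K_a(0)$. The integral in (7) is therefore bounded, so that $\max_a|Y_a(\omega)|\le{\rm const}+(1-D)\max_a|Y_a(\omega)|$.

By (4) and (6), the bracket in (7) equals $M_a\bar Y_a$, where $\bar Y_a$ is a weighted average of values of $Y$. Thus

$$
N_aY_a=2T+(1-D)M_a\bar Y_a,\qquad N_a(1-Y_a)=DM_a+(1-D)M_a(1-\bar Y_a). \tag{9}
$$

A negative infimum $y_0$ of $Y$, or of $1-Y$, would satisfy $y_0\ge(1-D)y_0$, which is impossible. Equation (9) then gives $2T/N_a\le Y_a\le1-DM_a/N_a$, and Result 1 follows from (4).

## IV. Thermalization within a time scale

### A. Stirred systems

Take any sequence of solutions with $D\to0$. We call $\tau=\tau(D)\to\infty$ a *relaxation scale* if $S_1(s/\tau)/\tau$ stays bounded away from zero for some $s>0$. This means that a finite part of the spectral weight lies at frequencies of order $1/\tau$.

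**Result 2.** *Assume (M) and (I). For every relaxation scale $\tau$ there are numbers $x_D\in[0,1]$ such that, for all $a$ and $O$,*

$$
Y_a(s/\tau)-x_D\to0,\qquad X_O(s/\tau)-x_D\to0 \tag{10}
$$

*in measure on every bounded interval of $s$. For $\tau=1$ the same holds with $x_D=1$.*

By the matrix identity in (4), the mutual responses and correlations of the scale are related by the same factor $x_D$. Two interacting modes cannot relax on one scale at different temperatures.

The proof is in Appendices B and C. Its idea is that Eq. (7) makes $X$ almost harmonic for a random walk in frequency. If the spectrum of the scale falls off quickly, the walk stays within the scale and averages $X$ over it. If it falls off slowly, the walk escapes to high frequencies, but forgets its starting point on the way.

### B. Aging systems

Let $D=0$, and take $n=1$, or $n=2$ with $\mu_{12}\ne0$. Within a correlation scale one writes [7,8]

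$$
C_{ab}(t,t')={\cal C}_{ab}(\ell),\qquad R_{ab}(t,t')=r_{ab}(\ell)\,\frac{h'(t')}{h(t')},\qquad \ell=\ln\frac{h(t)}{h(t')} .
$$

In the asymptotic equations, time derivatives are absent. Faster scales supply an instantaneous symmetric susceptibility $\chi_0$, and slower ones a static field. Transformed with respect to $\ell$, these equations read

$$
\hat R=\chi_0+\hat r=(\chi_0^{-1}-\hat\Sigma)^{-1},\qquad \hat C=\hat R\,M\hat R^\dagger . \tag{11}
$$

Here $\Sigma_a=f_a''({\cal C}_{aa})r_{aa}$ and $(\chi_0^{-1})_{12}=\mu_{12}$. The values at $\ell=\infty$ are subtracted in forming $\hat C$ and $M$.

We consider nonconstant solutions with ${\cal C}_{aa},r_{aa},S_a\ge0$, with $r$ and ${\cal C}-{\cal C}(\infty)$ integrable, and with $\hat R(0)$ positive definite. We do not assume (M).

**Result 3.** *If the $r_{aa}$ are square integrable, then $r_{ab}=-\beta\,{\cal C}_{ab}'$ for $\ell>0$, with a single constant $\beta$.*

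The proof adapts the H-theorem for kinetic closures [9]. We give it for $n=2$; for $n=1$ the terms coupling the two modes are absent.

The diagonal entries of $\hat R^{-1}(\omega)$ are at least as large in modulus as at $\omega=0$. Cramer's rule then shows that all $|\hat R_{ab}|$ are bounded below and that $|\hat R_{11}\hat R_{22}|>|\hat R_{12}|^2$. In particular $M_b\le{\rm const}\cdot S_a$.

The set $\{S_a>0\}$ is thus open, symmetric and nonempty, and contains the $m$-fold sum of itself for some $m\ge2$. Such a set is the whole line. We may therefore define

$$
\phi_a={\rm Im}\,\hat R_{aa}/S_a,\qquad \psi_a={\rm Im}\,\hat\Sigma_a/M_a .
$$

As in (4), $\phi_a=\sum_bp_{ab}\psi_b$, now with $N=M$.

Expand $f_a({\cal C}_{aa}(\infty)+y)=\sum_pf_{ap}y^p$, where $f_{ap}\ge0$, and define

$$
Q_a=\sum_{p\ge2}f_{ap}\int\Big[\sum_{i=1}^p\phi_a(\omega_i)\Big]^2\,2\pi\delta\Big(\sum_i\omega_i\Big)\prod_iS_a(\omega_i)\frac{d\omega_i}{2\pi}\;\ge0 . \tag{12}
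$$

This is finite because $S_aM_a\phi_a^2\le{\rm const}\cdot|\hat r_{aa}|^2$. Expanding the square and using that $\phi_a$ is odd gives $Q_a=\int S_aM_a\phi_a(\phi_a-\psi_a)\,d\omega/2\pi$. Summing over $a$,

$$
Q_1+Q_2+\int\frac{d\omega}{2\pi}\,M_1M_2|\hat R_{12}|^2\,(p_{11}p_{22}-p_{12}p_{21})\,(\psi_1-\psi_2)^2=0 . \tag{13}
$$

The determinant is positive, so all three terms vanish. Hence $\psi_1=\psi_2=\phi_1=\phi_2\equiv\phi$. Moreover, for some $p\ge3$, $\sum_i\phi(\omega_i)=0$ almost everywhere on the plane $\sum_i\omega_i=0$.

Fixing all but three frequencies gives Cauchy's functional equation almost everywhere, up to shifts. Its measurable solutions are affine almost everywhere [10]. Since $\phi$ is odd, $\phi=\beta\omega/2$. Then ${\rm Im}\,\hat R=\beta\omega\hat C/2$, which is Result 3.

The hypothesis allows $r\sim\ell^{\,b-1}$ at small $\ell$ with any $b>1/2$. It covers, for example, the exponential solution of the $p=3$ model [11].

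## V. Many scales: the limit curve

We return to stirred systems and set $n=1$. Let $\chi_D(t)=\int_0^tR$.

**Result 4.** *Along any sequence of solutions satisfying (M) with $D\to0$,*

$$
\sup_{t\ge0}\,\big|\chi_D(t)-\chi(C(t))\big|\to0 .
$$

*Here $\chi$ is the unique concave nonincreasing function on $[0,1]$ that equals $(1-q)/T$ near $q=1$ and satisfies, on $(0,1)$,*

$$
V(q)\equiv\int_0^q\frac{du}{\chi(u)^2}-f'(q)\ge0,\qquad V=0\ \text{ on the support of }\chi''. \tag{14}
$$

*Moreover, $\chi$ is strictly decreasing.*

Concavity says that slower scales are at least as hot as faster ones. Where the temperature changes, $V$ has an interior minimum, so that $\chi^2f''=1$. Marginal stability is thus a consequence of (14). Appendix E also shows that different temperatures occur only at infinitely separated times.

Appendices D and E prove that every subsequence has a further subsequence converging to a solution of (14). It remains to prove that this solution is unique.

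### A. Uniqueness

Let $\chi_1,\chi_2$ be two solutions. Put $\Delta=\chi_2-\chi_1$ and $U=V_1-V_2$. Since $\chi_i''\le0$, condition (14) gives

$$
\int U\Delta''=\int V_1\chi_2''+\int V_2\chi_1''\le0 .
$$

On the other hand, $U'=G\Delta$, where $G=\chi_1^{-1}\chi_2^{-2}+\chi_1^{-2}\chi_2^{-1}$ is nondecreasing. We integrate by parts twice, using $U(0)=0$ and $\Delta=0$ near $q=1$:

$$
\int U\Delta''=\tfrac12G(0)\Delta(0)^2+\tfrac12\int_0^1G'\Delta^2\,dq .
$$

Hence $\Delta(0)=0$, and $\Delta=0$ wherever $G'>0$. But $G'$ can vanish only on an initial interval where both $\chi_i$ are constant. Therefore $\Delta\equiv0$.

### B. Examples

By uniqueness it suffices to exhibit one solution.

*The liquid.* The line $\chi=(1-q)/T$ solves (14) exactly when $T\ge T_d$, where $T_d^2=\sup_q(1-q)f'(q)/q$. The fluctuation-dissipation theorem therefore survives in the limit if and only if $T\ge T_d$.

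*Two temperatures.* Let $f=q^p/2$ and $T<T_d$. Let $q_{EA}$ be the largest root of $(1-q)^2f''(q)=T^2$; it exceeds $(p-2)/(p-1)$. Continue the equilibrium line below $q_{EA}$ with slope $-X/T$, where

$$
X=(p-2)\,\frac{1-q_{EA}}{q_{EA}}<1 . \tag{15}
$$

For $y=q/q_{EA}\le1$ one finds

$$
V=f'(q_{EA})\Big[\frac{y}{p-1-(p-2)y}-y^{p-1}\Big].
$$

This vanishes at $y=1$, and is nonnegative by the inequality of arithmetic and geometric means. Above $q_{EA}$ one has $V'>0$. The value (15), obtained from an ansatz in Ref. [11], is therefore the only possible limit. It gives the broken line in Fig. 1 of Ref. [1].

*A continuum of temperatures.* Suppose that $(f'')^{-1/2}$ is concave and $T^2<f''(0)$. Then $\chi=\min\{(1-q)/T,\ f''(q)^{-1/2}\}$, since $V=0$ below the crossing point and $V'>0$ above it.

## VI. Comparison with other approaches

The stirred model was studied in Refs. [3,12], numerically and through a two-scale ansatz. Cugliandolo and Kurchan [13] formulated the general scenario of partial equilibration, and noted that they could not show it to be the only one. They also found that weakly coupled systems can keep distinct temperatures by separating their time scales. Results 2 and 3 show, under their hypotheses, that there is no other way to keep them distinct. Coupled $p$-spin systems have recently been revisited in Ref. [14].

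Cugliandolo, Dean and Kurchan [15] bounded violations of the fluctuation-dissipation theorem by the entropy production. This explains the last sentence of Result 2, but does not constrain the scales where the theorem fails. Franz, Mézard, Parisi and Peliti [16] and Kurchan [8] related effective temperatures to the Parisi scheme by assuming stochastic stability. We use no static input.

On the rigorous side, the two-time equations are established [17], and so is their stationary regime at high temperature [18]. Auffinger and Biswas [19] treat two non-reciprocally coupled systems, with low-temperature asymptotics in the quadratic case. Sellke [20] obtained the threshold energy of pure models in the low-temperature limit. These works do not address the effective temperatures.

The closest work to Result 4 is that of Lang, Citro, Leuzzi and Ricci-Tersenghi [2], on aging at zero temperature. They assume ultrametricity and local equilibration, and select the stable solution of highest energy. For stirred systems at $T>0$, we derive from (M) both the separation of scales and the equilibration within each. No selection rule is needed, because (14) has only one solution.

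The contact conditions $V=V'=0$ are the familiar ones of the ansatz. For a single temperature, $V\ge0$ is the usual ergodicity criterion of mode-coupling theory. Obstacle problems also arise in the statics of spherical models [21].

## VII. Discussion, experimental perspectives and conclusions

In these models the effective temperatures obey a conduction law whose conductances are fixed by the fluctuation spectrum. Positivity of the conductances is enough to equalize the temperatures within a scale, order the scales, and determine the limit curve.

Results 1, 2 and 4 are conditional on (M). We have not proved that solutions with this property exist for arbitrarily small $D$ below $T_d$, nor that a quench converges to them. Result 3 classifies solutions of the asymptotic aging equations, but does not prove that the two-time dynamics approaches them. Nothing here covers activated processes.

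Hypothesis (M) can be checked from a noise measurement alone. This suggests a test for a steadily driven glass. If its spectrum decreases with frequency, mean-field theory forbids an effective temperature below that of the bath, at any frequency and any driving strength. A colder frequency band in such a system would point to a mechanism absent from the mode-coupling description.

## Appendix A: Uniform bounds

All Appendices assume (M). The constant $c>0$ and the constants implied by $\lesssim$ and $\asymp$ do not depend on $D$. Set

$$
W=\sum_a(S_a+K_a),\qquad w(\omega)=\omega W(\omega),\qquad q(\omega)=\frac1\pi\int_0^\omega S_1 .
$$

The functions $S_a,K_a,M_a$ are monotone with bounded integrals, so they are $\lesssim1/\omega$. In particular $w\le w_0$ for some constant $w_0$.

*Responses.* Causality gives

$$
\int_0^tR_{ab}=\frac2\pi\int_0^\infty{\rm Im}\,\hat R_{ab}\,(1-\cos\omega t)\,\frac{d\omega}\omega . \tag{A1}
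$$

By Result 1, $\hat R(0)$ is positive definite with diagonal entries at most $1/T$. Since $R_{ab}\ge0$, it follows that $|\hat R_{ab}(\omega)|\le1/T$. Integrating the real part of the diagonal of $\hat R^{-1}\hat C=N\hat R^\dagger$ gives

$$
\sum_b\mu_{ab}C_{ab}(0)=T+\int_0^\infty\big[f_a'(C_{aa})R_{aa}+\Sigma_aC_{aa}\big]dt . \tag{A2}
$$

Hence $\mu$ and $\hat R^{-1}+i\omega$ are bounded, and $S_a\lesssim\omega^{-2}$ for $\omega\ge1$. Also ${\rm Re}\,\hat R^{-1}(\omega)\ge\hat R(0)^{-1}\ge T/n$. For $n=1$, or $n=2$ with $\mu_{12}\neq0$, Cramer's rule now yields (I). We assume (I) from here on.

*Fixed frequencies.* Summing and integrating (8) gives $\sum_a\int\omega^2S_a(1-X_a)\,d\omega\lesssim D$. On bounded intervals $S_a\ge2T\sum_b|\hat R_{ab}|^2\ge c$, so $X_a\to1$ in measure there. Since $\sum_aS_aN_a(1-Y_a)=\sum_aS_aN_a(1-X_a)$, also $Y_a\to1$. This proves the last sentence of Result 2.

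*Spectra.* For $\omega\le1$, (I) gives $S_a\asymp\sum_bN_b$. Let $S_a^{(m)}$ be the transform of $C_{aa}^m$. Restricting the convolution to $(0,\omega)$ gives $S_a^{(m+1)}(\omega)\gtrsim q(\omega)S_a^{(m)}(\omega)$. Wherever $\omega\le1$ and $q(\omega)$ is bounded below, we therefore have $S_a\lesssim K_a\lesssim M_a\le N_a\lesssim S_a$. Thus

$$
S_a\asymp K_a\asymp M_a\asymp N_a\asymp W,\qquad S_a(\omega)\gtrsim S_a^{(2)}(\omega)\gtrsim\omega\,S_a(2\omega/3)^2 . \tag{A3}
$$

*The kernel.* Monotonicity and telescoping of the bracket in (5) give

$$
\int_y^{2y}k_a(\omega,\nu)\,d\nu\le y\,W(y/2)^2\qquad(y\ge2\omega), \tag{A4}
$$

$$
\int_{y_1}^{y_2}k_a(\omega,\nu)\,d\nu\ge\frac{h\,y_1S_a(y_2)}{2\pi\omega}\big[K_a(y_1+h)-K_a(y_2)\big]\qquad(0<h\le\omega\le y_1<y_2). \tag{A5}
$$

For (A5), bound the bracket below by $K_a(\nu)-K_a(\nu+h)$. From (A4), $\int_y^\infty k_a\,d\nu\lesssim1/y$ for $y\ge2\omega$.

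## Appendix B: A random walk in frequency

On states $\xi=(a,\omega)$ define the generator

$$
({\cal L}v)_a(\omega)=\sum_b|\hat R_{ab}|^2\Big\{[2T+f_b''(0)S_b]\,[v_b(\omega)-v_a(\omega)]+\int k_b(\omega,\nu)\,[v_b(\nu)-v_a(\omega)]\,d\nu\Big\},
$$

and denote its jump rates by $J(\xi,d\xi')$. By (4), (6) and (9),

$$
({\cal L}X)_a=\sum_b|\hat R_{ab}|^2\big[DM_b\bar Y_b-2T(1-X_b)\big],\qquad\text{so}\qquad-\frac{2n}T\le({\cal L}X)_a\le DS_a . \tag{B1}
$$

The symmetry of $|\hat R_{ab}|$ and of $\omega^2S_bk_b$ shows that the measure $dm=\omega^2N_a\,d\omega$ is invariant. Let $U$ be bounded and let $B$ be a set of states with bounded frequencies. Then $\int{\cal L}(U1_B)\,dm=0$, that is,

$$
\int_B\Big[{\cal L}U-\int_{B^c}J\,U\Big]dm=-\int_{B^c}dm\int_BJ\,U . \tag{B2}
$$

This gives a *comparison principle*: if $U>0$ on $B$ and the bracket is positive on $B$, then $B$ has measure zero.

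Let $g(y)=\max(y^{-2/3},y^{1/3})$. Call $\Lambda$ *$A$-regular* if $w(\nu)\le A\,w(\Lambda)\,g(\nu/\Lambda)$ for all $\nu>0$. The next estimate follows the barrier method for nonlocal equations [22].

**Lemma.** *Given $A$ and $\gamma\in(0,1)$, there are $\delta,L,\Lambda_0>0$ with the following property. Let $\Lambda\le\Lambda_0$ be $A$-regular, with $q(\Lambda)\ge\gamma$. Let $|v|\le1$, and let $v\ge0$ and ${\cal L}v\le2n/T$ at frequencies below $L\Lambda$. If $v_1\ge\gamma$ on a set $E\subset(0,\Lambda)$ of measure at least $\gamma\Lambda$, then all $v_a\ge\delta$ almost everywhere on $(0,\Lambda)$.*

*Proof.* Constants may depend on $A$ and $\gamma$. Measure frequencies in units of $\Lambda$, spectra in units of $W(\Lambda)$, and rates in units of $\Lambda W(\Lambda)^2$. Regularity and $w(1)\ge c$ show that the last unit is $\gtrsim\Lambda^{-1/3}$. In the new units, therefore,

$$
{\cal L}v\lesssim\Lambda_0^{1/3},\qquad W(\nu)\le A\max(\nu^{-5/3},\nu^{-2/3}).
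$$

By (A3), $K_1(1)\ge c$. Hence $K_1$ falls to $K_1(1)/2$ at a frequency between $1$ and some constant $\alpha_0$. Put $\theta=\gamma/6\alpha_0$. Subdividing this range and using (A3), we find $\alpha\in[1,\alpha_0]$ with

$$
K_1((1-\theta)\alpha)-K_1(\alpha)\ge c,\qquad S_1(\alpha)\ge c . \tag{B3}
$$

Let $\varphi(\omega)\in[0,1]$ be Lipschitz, constant on $(0,\alpha/2)$ and zero beyond $2\alpha$. Then $|{\cal L}\varphi|\lesssim1$ for $\omega\le2\alpha$. For $\omega\le\alpha/4$ this follows from (A4). For larger $\omega$, use (A4) when $\nu>4\alpha$, and $k_b|\nu-\omega|\lesssim|\nu-\omega|^{-2/3}\nu^{-2/3}$ otherwise. By (A4), jumps beyond $L$ have total rate $\lesssim L^{-1/3}$.

Suppose that $v\ge\gamma'$ on a set reached at rate at least $c$ from every point in the support of $\varphi$. Take $U=t\varphi-v$ with $0<t<\gamma'$, and let $B$ be the part of that support where $U>0$. The bracket in (B2) is at least

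$$
c(\gamma'-t)-O\big(t+L^{-1/3}+\Lambda_0^{1/3}\big).
$$

This is positive for small $t$, large $L$ and small $\Lambda_0$. Hence $v\ge t\varphi$ on the support of $\varphi$. We apply this twice, with $I=[(1-2\theta)\alpha,\alpha]$.

1. Take $\varphi=1$ on $I$, with support $[(1-3\theta)\alpha,(1+\theta)\alpha]$. For $\omega$ in this support and $\nu\in E\cap[\gamma/2,1]$, we have $|\omega-\nu|\le(1-\theta)\alpha$ and $\omega+\nu\ge\alpha$. By (B3), $k_1\ge c$ there. Thus $v\ge t_1>0$ on $I$.
2. Take $\varphi=1$ on $(0,(1-2\theta)\alpha]$ and $\varphi=0$ beyond $\alpha$, with $t<t_1$. Then $B$ lies below $I$, so only rates from there are needed. By (B3) and (A5) with $h=\min(\omega,\theta\alpha)$, the set $I$ is reached at rate at least $c$. Thus $v\ge\delta>0$ on $(0,\alpha)$. ∎

## Appendix C: Thermalization of a relaxation scale

Measure frequencies in units of $1/\tau$, and spectra and rates in units of $\tau$. It suffices to argue along a subsequence on which $S_a$ and $K_a$ converge pointwise. The limits, marked $\infty$, are nonincreasing and integrable. By (A3) they are everywhere positive. By (B1), for every fixed $\Lambda$,

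$$
\int_{\omega<\Lambda}|{\cal L}X|\,dm\to0 . \tag{C1}
$$

**Case 1: $\omega^{2/3}w^\infty(\omega)$ is bounded.** Apply (B2) to $U=X-s$ and $B=\{X>s,\ \omega<\Lambda\}$, and integrate over $s\in[0,1]$:

$$
\frac12\iint_{\omega,\nu<\Lambda}dm\,J\,[X(\xi)-X(\xi')]_+^2\le o(1)+\iint_{\omega<\Lambda<\nu}dm\,J .
$$

By dominated convergence, with (A4) controlling large $\nu$, the limit of the last term is at most a constant times

$$
\iint_{\omega<\Lambda<\nu}w^\infty(\omega)\,w^\infty(\nu)\,W^\infty(\nu-\omega)\,d\omega\,d\nu .
$$

Since $w^\infty\in L^2$ and $W^\infty\in L^1$, Young's inequality shows that this vanishes as $\Lambda\to\infty$. The left side increases with $\Lambda$, so it tends to zero with $D$ for every fixed $\Lambda$.

Each $K_b^\infty$ has arbitrarily large points of strict decrease $\alpha$. For small $\theta$, both $k_b(\omega,\nu)$ and $k_b(\nu,\omega)$ are bounded below when $\omega\in[2\theta,\alpha]$ and $\nu\in[\alpha-\theta,\alpha]$. The terms with $a=b$ then force $X_b$ to be asymptotically constant in measure. The terms with $a\ne b$ force the constants to agree.

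**Case 2: $\omega^{2/3}w^\infty(\omega)$ is unbounded.** Given $\Omega$, let $\Lambda$ maximize $w(\nu)/g(\nu/\Omega)$. Since $g(yy')\le g(y)g(y')$, this $\Lambda$ is 1-regular. Since $w_0\ge w(\Omega)g(\Lambda/\Omega)$,

$$
\Omega\,[w(\Omega)/w_0]^{3/2}\le\Lambda\le\Omega\,[w_0/w(\Omega)]^3 .
$$

Fix a small $\gamma$, and take $\delta$ and $L$ from the Lemma. We can thus choose 1-regular frequencies $\Lambda_1,\dots,\Lambda_l$ with $l>1+1/\delta$ and $\Lambda_{i+1}\ge L\Lambda_i$. The first is as large as we wish, and all lie below some $\Lambda_*$ independent of $D$.

Let $X^0\in[0,1]$ equal $X$ above $\Lambda_*$ and solve ${\cal L}X^0=0$ below it. It is obtained by monotone iteration from zero. Apply (B2) to $U=\pm(X-X^0)$ and $B=\{U>0\}$. With (C1), this gives

$$
\sum_b\int_0^{\Lambda_*}d\nu\,|X_b-X_b^0|\,\nu^2S_b(\nu)\int_{\Lambda_*}^\infty k_b(\nu,\omega)\,d\omega\to0 .
$$

The inner integral is bounded below by (A5). Hence $X-X^0\to0$ in measure.

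Let $o_i$ be the essential oscillation of $X^0$ over all modes and all frequencies below $\Lambda_i$. Suppose that $o_1\ge2\gamma$. Consider $\sup X^0-X^0$ and $X^0-\inf X^0$, with extrema taken below $\Lambda_{i+1}$. One of them is at least $\gamma$ on half of $(0,\Lambda_i)$ for mode 1. The Lemma gives $o_i\le o_{i+1}-\delta$ for every $i$, which contradicts $o_l\le1$. Thus $o_1<2\gamma$, and $\gamma$ was arbitrary.

In both cases $X_a-x_D\to0$ in measure, where $x_D$ may be taken as the mean of $X_1$ over $[1,2]$. Finally, (7), the symmetry of $\omega^2S_ak_a$ and (A4) give, for fixed $\Omega$ and any $L\ge2\Omega$,

$$
\int_0^\Omega\omega^2S_aN_a|Y_a-x_D|\,d\omega\lesssim o(1)+\int_0^L|X_a-x_D|\,d\nu+\frac1L .
$$

Hence $Y_a-x_D\to0$ in measure. Together with (4), this proves Result 2.

## Appendix D: Ordering of the temperatures

Let $n=1$ and $X^*(\omega)=\sup_{\nu\le\omega}X(\nu)$. We prove that

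$$
\int_0^\infty S\,(X^*-X)\,d\omega\to0 . \tag{D1}
$$

**A single relaxation scale.** We first show that $X^*(\Omega)\le x_D+o(1)$ for every $\Omega$, in the units of Appendix C.

Let $\varphi(\omega)=\min\{1,\,2\,{\rm dist}(\omega,[1,\Omega])\}$. Suppose that $\sup(X-\varphi)\ge x_D+\gamma$ along a subsequence. The maximum is attained at some $\omega_*\in[\frac12,\Omega+1]$, where $X(\nu)-X(\omega_*)\le2|\nu-\omega_*|$. Since $k\lesssim1/|\nu-\omega_*|$, jumps shorter than $z$ contribute at most $O(z)$ to ${\cal L}X(\omega_*)$. By Result 2, (A4) and (A5), longer jumps contribute at most $-c\gamma+o(1)$. For small $z$ this contradicts ${\cal L}X\ge-o(1)$. Hence eventually $X\le x_D+\gamma$ on $[1,\Omega]$.

Next take $U=X-x_D-2\gamma$ and $B=\{U>0,\ \omega<1\}$. By (A4) and (A5), the bracket in (B2) is at least $c\gamma-O(1/\Omega)-o(1)$. For large $\Omega$ the comparison principle gives $X\le x_D+2\gamma$ on $(0,1)$ as well.

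**All frequencies.** We return to the original units. Let $Z=\{X^*-X>\gamma\}$, and let $\zeta(\Lambda)$ be the fraction of $(0,\Lambda)$ that it occupies. Then

$$
\int_ZS\,d\omega=\int\zeta\,d\lambda,\qquad d\lambda=-\Lambda\,dS(\Lambda),
$$

and $\lambda$ has total mass $\pi$. We split the values of $\Lambda$ into four groups.

1. Those with $q(\Lambda)<\gamma$ or $\zeta(\Lambda)<\gamma$ contribute at most $2\pi\gamma$.
2. Those that are not $A$-regular contribute $O(1/A)$. Indeed, they satisfy $\Lambda S(\Lambda)<w^*(\Lambda)/A$, where $w^*(\Lambda)=\sup_\nu w(\nu)/g(\nu/\Lambda)$. Their $\lambda$-mass in $[2^j,2^{j+1}]$ is therefore $\lesssim w^*(2^j)/A$, and $\sum_jw^*(2^j)\lesssim\sum_jw(2^j)\lesssim\int W\lesssim1$.
3. Those above $\Lambda_0$ contribute $o(1)$, because $X\to1$ in measure at fixed frequencies and $S\lesssim\omega^{-2}$.
4. For the rest, the Lemma applied to $v=X^*(L\Lambda)-X$ gives $X^*(L\Lambda)\ge X^*(\Lambda)+\delta$. These values are therefore covered by at most $1/\delta$ intervals $[\Lambda_i/L,L\Lambda_i]$.

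Along a subsequence, each interval in the last group either has vanishing $\lambda$-mass, or stays at finite frequency, or belongs to a relaxation scale. In the last two cases $\zeta\to0$ uniformly on it. Letting $A\to\infty$ and $\gamma\to0$ proves (D1).

## Appendix E: The equations for the limit curve

Regard $X^*$ as a function of $q=q(\omega)\in(0,1)$. Along a subsequence it converges to a nondecreasing function $x(q)$. By (D1), $\int S\,|X-x(q(\omega))|\,d\omega\to0$. Set $\beta=x/T$ and $\chi(q)=\int_q^1\beta$. Then $\chi$ is concave. Fixed frequencies carry finite weight, so $x=1$ near $q=1$.

**Separation of scales.** Let $\Gamma$ be the support of $dx$ in $(0,1)$. Suppose that $q(z)\to u\in\Gamma$ for some frequencies $z=z(D)$. Then

$$
z\to0,\qquad q(sz)\to u\quad\text{for every }s>0 . \tag{E1}
$$

Otherwise $1/z$ would, along a subsequence, stay finite or be a relaxation scale. The limiting spectrum is then everywhere positive. By Result 2, $u$ would be interior to an interval on which $x$ is constant, a contradiction.

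**Convergence of the plot.** By (A1), uniformly in $t$,

$$
1-C(t)=\frac1\pi\int_0^\infty S\,(1-\cos\omega t)\,d\omega,\qquad T\chi_D(t)=\frac1\pi\int_0^\infty S\,x(q(\omega))\,(1-\cos\omega t)\,d\omega+o(1). \tag{E2}
$$

Frequencies below $1/(Lt)$ contribute $O(L^{-2})$. Above $L/t$ the cosine contributes $O(1/L)$, by the second mean value theorem, since $S$ and $x$ are monotone. In particular, $C(t)\le q(L/t)+O(1/L)$.

For $u\in\Gamma$ define $t_u$ by $q(1/t_u)=u$. Take any sequence of times with $q(1/t)\to u_0$. There are three cases.

- If $u_0\in\Gamma$, then (E1) and (E2) give $(C,\chi_D)\to(u_0,\chi(u_0))$.
- If $u_0=0$ is a limit point of $\Gamma$, then $t/t_u\to\infty$ for every $u\in\Gamma$. Hence $C\to0$. Also $\chi_D\to\chi(0)$, because $\chi_D$ is monotone and $\chi_D(\infty)\to\chi(0)$.
- Otherwise $u_0$ lies between consecutive points $u_-<u_+$ of $\Gamma\cup\{0,1\}$, and $\beta$ equals a constant $\beta_0$ there. By (E1) and (E2), $\chi_D(t)=\chi(u_+)+\beta_0(u_+-C(t))+o(1)$ and $C(t)\le u_++o(1)$. We also have $C(t)\ge u_--o(1)$. This is trivial if $u_-=0$. If $u_->0$, it follows from $\beta_0>0$ and $\chi_D(t)\le\chi_D(t_{u_-})$.

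In every case $\chi_D(t)-\chi(C(t))\to0$, which proves uniform convergence.

Let $F$ be continuous and let $C(t)\to q$. Changing the variable from time to $\chi_D$ now gives $\int_0^tF(C)R\to\int_q^1F\beta$. In particular, by (A2),

$$
\mu\to\mu_0=T+\int_0^1(f'+qf'')\,\beta\,dq . \tag{E3}
$$

**The inequality.** The response obeys $\dot R=-\mu R+\Sigma*R$ with $R(0^+)=1$. Integrating, and using $R,\Sigma\ge0$,

$$
1\ge1-R(t)=\mu\chi_D(t)-\int_0^t\Sigma(s)\chi_D(t-s)\,ds\ge\chi_D(t)\Big[\mu-\int_0^t\Sigma\Big].
$$

Choose $t$ with $C(t)=q\in(0,1)$ and let $D\to0$. We find

$$
H(q)\equiv\frac1{\chi(q)}+\int_q^1f''\beta-\mu_0\ge0 .
$$

For $u\in\Gamma$, take the Laplace transform of the response equation at $z=1/t_u$. By (E1), the transforms of $R$ and $\Sigma$ tend to $\chi(u)$ and $\int_u^1f''\beta$, while $z\to0$. Hence $H=0$ on $\Gamma$.

Differentiation gives $H'=\beta V'$. Since $H$ vanishes on the support of $d\beta$, we have $H=\beta(V-V_0)$ wherever $\beta>0$, with a single constant $V_0$. If $\beta=0$ on a maximal interval $(0,q_0)$, then $H=H(q_0)=0$ there, and the formula still holds.

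To find $V_0$, note that

$$
H-\beta V=\frac{d}{dq}\Big[\chi\int_0^q\chi^{-2}\Big]+\beta f'+\int_q^1f''\beta-\mu_0 .
$$

The bracket vanishes at $q=0$ and tends to $T$ as $q\to1$. By (E3), the right side integrates to zero over $(0,1)$. Thus $V_0\,\chi(0)=0$, and $H=\beta V$. It follows that $V\ge0$ wherever $\beta>0$, and that $V=0$ on $\Gamma$.

Finally, suppose that $q_0>0$. Then $V$ is strictly concave on $[0,q_0]$ and vanishes at both ends, so $V'(q_0)<0$. This contradicts $V\ge0$ above $q_0$. Hence $\beta>0$ on $(0,1)$, and (14) holds. Together with Section V A, this proves Result 4.
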